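\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\ren}{{\mathbb R}^{N}}
\newcommand{\D}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\one}{\mathbf 1}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[Optimal data for the fractional heat equation with Hardy potential]{The optimal class of data for the semilinear fractional heat equation with the Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nonnegative data for which the problem
$$(P_\kappa)\quad\left\{\begin{array}{rcll}
u_t+(-\Delta)^su&=&\lambda\dfrac{u}{|x|^{2s}}+u^p+\kappa f&\text{in }\Omega\times(0,T),\\
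u&=&0&\text{in }(\ren\setminus\Omega)\times[0,T),\\
u(\cdot,0)&=&\kappa u_0&\text{in }\Omega
\end{array}\right.$$
has a nonnegative solution for some $\kappa>0$. Here $0<s<1$, $N>2s$, $p>1$, and $\lambda>0$ does not exceed the Hardy constant. We obtain:
\begin{enumerate}
\item An explicit Carleson condition on $(u_0,f)$ that is necessary and sufficient below the critical power $p_+(\lambda,s)$. It gives the largest admissible $\kappa$ up to a constant factor. Below this value the minimal solution is comparable to the solution of the linear problem, and above it there is complete blow up. This answers a question of Abdellaoui, Medina, Peral and Primo.
\item The strongest admissible singularity of $u_0$ at the pole, with a sharp constant that does not depend on $\Omega$. We compute the constant at the Fujita exponent, and we find exactly when it is that of the singular stationary solution.
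\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

This paper concerns the nonnegative solutions of problem $(P_\kappa)$ above. Throughout, $0<s<1$, $N>2s$, $p>1$, and $\Omega$ is either $\ren$ or a bounded $C^{1,1}$ domain containing the origin. We put $\Omega_0=\Omega\setminus\{0\}$. The data $u_0$ and $f$ are nonnegative functions or, more generally, nonnegative $\sigma$-finite Borel measures on $\Omega_0$ and $\Omega_0\times(0,T)$, not both zero.

The operator $(-\Delta)^s$ has symbol $|\xi|^{2s}$. For $0<a<N-2s$,
\begin{equation}\label{power}
(-\Delta)^s|x|^{-a}=\Psi(a)|x|^{-a-2s},\qquad
\Psi(a)=2^{2s}\frac{\Gamma(\frac{a+2s}2)\Gamma(\frac{N-a}2)}{\Gamma(\frac a2)\Gamma(\frac{N-2s-a}2)} .
\end{equation}
The maximum of $\Psi$ is the Hardy constant $\Lambda_{N,s}=\Psi(\frac{N-2s}2)$. We assume $0<\lambda\le\Lambda_{N,s}$, define $\g\in(0,\frac{N-2s}2]$ by $\Psi(\g)=\lambda$, and set
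$$m=\frac{2s}{p-1},\qquad p_F=1+\frac{2s}{N-\g},\qquad p_-=1+\frac{2s}{N-2s-\g},\qquad p_+=1+\frac{2s}\g .$$

Abdellaoui, Medina, Peral and Primo \cite{AMPP} extended the linear theory of Baras and Goldstein \cite{BaGo} to the fractional Laplacian. For the semilinear problem they proved that there is no positive supersolution if $p>p_+$. For $p<p_+$ they found a solution when $u_0$ lies below a stationary supersolution, and they allowed small sources $f\le c|x|^{-2s}$. In \cite[Remark 6.6]{AMPP} they asked for the optimal class of data, and for the regularity of the solutions in terms of the data. Later $p_F$ was identified as the Fujita exponent in $\ren$, see \cite{APP}. Nonexistence at $p=p_+$ is part of the statement recalled in \cite{ASP}; we include a short proof and do not claim it as new.

For $\lambda=0$ much more is known. Baras and Pierre \cite{BP} and Brezis and Cabr\'e \cite{BC} gave solvability criteria in terms of the linear solution operator. Hisa and Ishige \cite{HI} and Hisa \cite{H1} found necessary conditions and sufficient conditions for the fractional equation, which identify the optimal singularities. For $s=1$ and $\Omega=\ren$, Diebou and Phuc \cite{DP} described the optimal class of initial data for global solutions by means of a capacity. We know of no explicit necessary and sufficient condition for $\lambda>0$.

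Our condition involves only the mass of the data in dyadic boxes. Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ for $x\in\ren$, and
$$\phi_\rho(x)=(|x|+\rho)^{-\g}(\delta(x)+\rho)^s,\qquad\phi=\phi_0,$$
where the second factor is omitted if $\Omega=\ren$. We collect the data in one measure on $\Omega_0\times[0,T)$:
$$\mu(E)=\int_{\{x:(x,0)\in E\}}\phi\,du_0+\int_E\phi\,df .$$
A \emph{box of generation} $j\in\mathbb Z$ is a set $Q=q\times J$, where $J=[i2^{-j},(i+1)2^{-j})$ with $i\in\{0,1,\dots\}$, and $q$ is a half-open dyadic cube of side $2^{-\lceil j/(2s)\rceil}$. Two boxes are nested or disjoint. Let $x_Q$ be the center of $q$, $\rho_Q=\rho_j=2^{-j/(2s)}$ and $\phi_Q=\phi_{\rho_Q}(x_Q)$. The family $\D_T$ consists of the boxes with $(i+5)2^{-j}\le T$. It covers $\ren\times[0,T)$ and contains all sub-boxes of its members. Define
\begin{equation}\label{carleson}
D_\mu(Q)=\frac{\mu(Q)}{\rho_Q^{N-m}\phi_Q},\qquad
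[\mu]_T=\sup_{P\in\D_T,\ \mu(P)>0}\Big(\frac1{\mu(P)}\sum_{Q\subset P}D_\mu(Q)^{p-1}\mu(Q)\Big)^{\frac1{p-1}},
\end{equation}
with $[\mu]_T=\infty$ if some $\mu(P)$ is infinite.

Solutions are understood in the integral sense of Definition \ref{sol}. Lemmas \ref{weak1} and \ref{weak2} transfer the results to the weak solutions of \cite{AMPP}. Let $v$ be the minimal solution \eqref{v} of the linear problem with data $(u_0,f)$, and let $\kappa_*$ be the supremum of the $\kappa\ge0$ for which $(P_\kappa)$ has a solution.

\begin{Theorem}\label{main}
Let $0<\lambda\le\Lambda_{N,s}$, $p>1$ and $0<T\le T_0<\infty$.
\begin{itemize}
\item[(a)] We have $\kappa_*>0$ if and only if $p<p_+$ and $[\mu]_T<\infty$. For $p<p_+$,
$$\frac1{C[\mu]_T}\le\kappa_*\le\frac C{[\mu]_T},\qquad C=C(N,s,\lambda,p,\Omega,T_0).$$
\item[(b)] If $0<\kappa\le\kappa_*$, there is a minimal solution $u_\kappa$. If $\kappa<\kappa_*$, then
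$$\kappa v\le u_\kappa\le\big(\kappa^{1-p}-\kappa_*^{1-p}\big)^{-\frac1{p-1}}\,v\quad\text{in }\Omega_0\times(0,T).$$
\item[(c)] If $\kappa>\kappa_*$, there is no supersolution and the blow up is complete: for some $T_\kappa\in[0,T)$, the successive approximations \eqref{picard} tend to $\infty$ at every point of $\Omega_0\times(T_\kappa,T)$.
\end{itemize}
If $\Omega=\ren$, then $C$ does not depend on $T_0$, and $T=\infty$ is allowed.
\end{Theorem}

Since $C$ is uniform in $T$, the theorem also describes local solvability. For example, if $p<p_+$, every multiple of the data admits a local solution if and only if $[\mu]_T\to0$ as $T\to0$. By (b), for $\kappa<\kappa_*$ the solution has the same summability and the same singularities as $v$.

The second result removes the constant $C$ for point singularities at the pole. Let
$$\Theta(r)=r^{-m}\quad\text{if }p>p_F,\qquad\Theta(r)=r^{-m}|\log r|^{-\frac p{p-1}}\quad\text{if }p=p_F .$$
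Let $\tilde k$ be the heat kernel of $(-\Delta)^s-\lambda|x|^{-2s}$ in $\ren$, and let $\eta(x)=\lim_{y\to0}|y|^\g\tilde k(1,x,y)$ be the self-similar profile constructed in \cite{BJKP}.

\begin{Theorem}\label{pole}
Let $p_F\le p<p_+$, $f=0$, and let $u_0\ge0$ be a function. There is $A_*=A_*(N,s,\lambda,p)\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] If $u_0$ is bounded outside each neighborhood of $0$ and $\limsup_{x\to0}u_0(x)/\Theta(|x|)<A_*$, then $(P_1)$ has a solution for some $T>0$.
\item[(b)] If $\liminf_{x\to0}u_0(x)/\Theta(|x|)>A_*$, then $(P_1)$ has no supersolution for any $T>0$. The blow up is instantaneous and complete.
\item[(c)] If $p=p_F$, then
$$A_*=\frac{\big(2sp(p-1)I\big)^{-\frac1{p-1}}}{p\,|\mathbb S^{N-1}|},\qquad I=\int_{\ren}\eta^p|x|^{-\g}dx .$$
\item[(d)] If $p_-<p<p_+$, then $A_*\ge A_\infty:=(\Psi(m)-\lambda)^{\frac1{p-1}}$. Equality holds if and only if
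\begin{equation}\label{JL}
p>\frac{N+2s}{N-2s}\qquad\text{and}\qquad p\,(\Psi(m)-\lambda)\le\Lambda_{N,s}-\lambda .
\end{equation}
\end{itemize}
\end{Theorem}

If $\lambda<\Lambda_{N,s}$, then \eqref{JL} holds for $p$ close to $p_+$, in every dimension. Thus $A_*=A_\infty\to0$ as $p\uparrow p_+$, which shows how existence is lost at the critical power. For $p<p_F$ there is no restriction on the size, see Remark \ref{examples}. For the remaining exponents $A_*$ is the extremal parameter of a self-similar problem, and we have no closed formula for it. The case of equality in (a) and (b) is not covered.

Part (c) is the counterpart of a recent theorem of Hisa \cite{H2} for $\lambda=0$, and our proof uses his reduction to a scalar inequality. Condition \eqref{JL} is of Joseph--Lundgren type; for $s=1$ and $\lambda=0$ the dichotomy in (d) goes back to \cite{GVa,SW}. The pointwise estimates behind Theorem \ref{main} follow the ideas of \cite{BC,GV}. The passage from a testing condition to a supersolution is modelled on the elliptic theory of Kalton and Verbitsky \cite{KV}.

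Section \ref{s2} fixes the notion of solution and lists the known results that we use. Section \ref{s3} estimates the heat kernel in a bounded domain. Theorems \ref{main} and \ref{pole} are proved in Sections \ref{s4} and \ref{s5}. Two auxiliary inequalities are proved in the Appendix.

\section{Functional framework and preliminary results}\label{s2}

We write $B_r=B_r(0)$, and $\approx$ denotes comparability up to positive constants. Put
$$V(x)=\lambda|x|^{-2s},\qquad h(x)=|x|^{-\g},\qquad H(t,x)=1+t^{\frac\g{2s}}h(x).$$
When a time $t$ is given, $\rho$ means $t^{1/(2s)}$ unless stated otherwise. Let $G(t,x,y)\approx t(\rho+|x-y|)^{-N-2s}$ be the heat kernel of $(-\Delta)^s$, and let $G_\Omega$ be the Dirichlet heat kernel. Define $k=\sum_{n\ge0}k_n$ by
$$k_0=G_\Omega,\qquad k_{n+1}(t,x,y)=\int_0^t\!\!\int_\Omega G_\Omega(\tau,x,\xi)V(\xi)k_n(t-\tau,\xi,y)\,d\xi\,d\tau .$$
For $\Omega=\ren$ this is $\tilde k$. We use the standard properties of such series, see \cite{BHJ,BGJP}. The kernel $k$ is symmetric, increases with $\Omega$, and satisfies the Chapman--Kolmogorov, Duhamel and Feynman--Kac formulas. Perturbing by two nonnegative potentials in succession is the same as perturbing by their sum. Also $\tilde k(t,x,y)=\rho^{-N}\tilde k(1,x/\rho,y/\rho)$.

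\begin{Theorem}\label{known}
\begin{itemize}
\item[(i)] \cite{CKS} If $\Omega$ is bounded and $t\le T_0$, then $G_\Omega(t,x,y)\approx\psi_t(x)\psi_t(y)G(t,x,y)$, where $\psi_t=\min\{1,\delta^s/\sqrt t\}$.
\item[(ii)] \cite{BGJP} For $t>0$ and $x,y\ne0$,
$$\tilde k(t,x,y)\approx H(t,x)H(t,y)G(t,x,y),\qquad\int\tilde k(t,x,y)h(y)\,dy=h(x).$$
If $\lambda$ is replaced by a number larger than $\Lambda_{N,s}$, then $\tilde k\equiv\infty$.
\item[(iii)] \cite[Theorem 3.1]{BJKP} The function $\tilde k(t,x,y)/(h(x)h(y))$ extends continuously to $(0,\infty)\times\ren\times\ren$.
\end{itemize}
\end{Theorem}

The extension in (iii) is positive by (ii). Since $\int G(t,x,y)|y|^{-a}dy\le C(|x|+\rho)^{-a}$ for $0\le a<N$, part (ii) also gives
\begin{equation}\label{E}
\int\tilde k(t,x,y)|y|^{-a}dy\le C(|x|+\rho)^{-a}H(t,x),\qquad0\le a<N-\g .
\end{equation}
Let $S(t)$ be the operator with kernel $k(t,\cdot,\cdot)$, let $Kg(t)=\int_0^tS(t-\tau)g(\tau)\,d\tau$, and let
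\begin{equation}\label{v}
v(x,t)=\int k(t,x,y)\,du_0(y)+\iint_{\{\tau<t\}}k(t-\tau,x,y)\,df(y,\tau).
\end{equation}
Note that $S(t-\tau)v(\tau)\le v(t)$ for $0<\tau<t$.

\begin{Definition}\label{sol}
A \emph{solution} of $(P_\kappa)$ is a measurable function $u\ge0$, finite a.e.\ in $\Omega\times(0,T)$, such that $u=\kappa v+K(u^p)$ a.e. A \emph{supersolution} satisfies the same with $\ge$.
\end{Definition}

The successive approximations
\begin{equation}\label{picard}
u^{(0)}=0,\qquad u^{(n+1)}=\kappa v+K\big((u^{(n)})^p\big)
\end{equation}
increase to a function $u_\kappa$ with values in $[0,\infty]$. It satisfies $u_\kappa=\kappa v+K(u_\kappa^p)$ everywhere and lies a.e.\ below every supersolution. So a supersolution exists if and only if $u_\kappa<\infty$ a.e., and then $u_\kappa$ is the minimal solution.

Three consequences will be used often. Solvability persists when the data or the domain decrease. A convex combination of supersolutions is a supersolution for the same combination of the data. If $u_\kappa$ is a solution, then $u_\kappa(\cdot,\tau+\cdot)$ is a supersolution with data $(u_\kappa(\cdot,\tau),0)$.

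\begin{Lemma}\label{weak1}
A nonnegative weak supersolution in the sense of \cite[Definition 2.4]{AMPP} is a supersolution.
\end{Lemma}
\begin{proof}
Let $S_0$ and $K_0$ be the operators built from $G_\Omega$. For $0\le g\in C_0^\infty(\Omega\times(0,T))$, the function $\varphi(t)=\int_t^TS_0(\tau-t)g(\tau)\,d\tau$ is an admissible test function in \cite{AMPP}, and $(-\Delta)^s\varphi\le0$ outside $\Omega$. As $g$ is arbitrary, we get
$$u\ge\kappa S_0(t)u_0+K_0(Vu+u^p+\kappa f)\quad\text{a.e.}$$
Inserting this inequality repeatedly in the term $Vu$ gives $u\ge\kappa v+K(u^p)$.
\end{proof}

The same iteration shows that the limit of the truncated problems in \cite[Section 6]{AMPP} is at least $u_\kappa$. So Theorem \ref{main}(c) applies to those approximations too.

\section{The linear problem: behavior at the pole and at the boundary}\label{s3}

Fix $r_0>0$ with $B_{4r_0}\subset\Omega$. Earlier bounds for $k$ in bounded domains are in \cite{BA}. We need a two-sided estimate, which we deduce from Theorem \ref{known}.

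\begin{Lemma}\label{local}
For $t\le T_0$, $x\in\Omega_0$ and a.e.\ $y\in B_{r_0}$ we have $0\le\tilde k(t,x,y)-k(t,x,y)\le Ct\,h(x)h(y)$.
\end{Lemma}
\begin{proof}
Let $X$ be the isotropic $2s$-stable process, $\zeta$ its exit time from $\Omega$, and $e_t=\exp\int_0^tV(X_\tau)\,d\tau$. By Theorem \ref{known}(ii), $e_th(X_t)$ is a martingale. Hence $\mathbb E_x[e_\zeta h(X_\zeta);\zeta\le t]\le h(x)$.

Let $g\ge0$ be bounded and supported in $B_{r_0}$, and let $\tilde S$ be the semigroup of $\tilde k$. The strong Markov property gives
$$\tilde S(t)g(x)-S(t)g(x)=\mathbb E_x\big[e_\zeta\,\tilde S(t-\zeta)g(X_\zeta);\zeta\le t\big].$$
For $\xi\notin\Omega$, $y\in B_{r_0}$ and $\tau\le t$ we have $\tilde k(\tau,\xi,y)\le Ct|\xi|^{-N-2s}h(y)\le Ct\,h(\xi)h(y)$. So the right side is at most $Ct\,h(x)\int gh$.
\end{proof}

\begin{Proposition}\label{kernel}
For $0<t\le T_0$ and $x,y\in\Omega_0$,
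$$\frac{k(t,x,y)}{\phi(x)\phi(y)}\approx\frac{\rho^s}{\phi_\rho(x)}\,\frac{\rho^s}{\phi_\rho(y)}\,\frac1{(\rho+|x-y|)^{N+2s}} .$$
If $\Omega=\ren$, this holds uniformly for all $t>0$.
\end{Proposition}
\begin{proof}
The case $\Omega=\ren$ is Theorem \ref{known}(ii), so let $\Omega$ be bounded. Since $\phi/\phi_\rho\approx H(t,\cdot)\psi_t$, the claim is that $k(t,x,y)\approx H(t,x)H(t,y)G_\Omega(t,x,y)$.

\emph{Upper bound.} Let $k'$ be the perturbation of $G_\Omega$ by $V\one_{B_{r_0}}$. The rest of $V$ is bounded, so $k\le Ck'$. If $|x|,|y|\le2r_0$, we use $k'\le\tilde k$.

Let $|x|>2r_0$. For $\xi\in B_{r_0}$ and $\tau\le t$ we have $G_\Omega(\tau,x,\xi)\le C\tau\psi_\tau(x)\le Ct\psi_t(x)$. Also $t\le CG(t,x,y)$, because $\Omega$ is bounded. By Duhamel's formula,
$$k'(t,x,y)\le G_\Omega(t,x,y)+C\psi_t(x)G(t,x,y)F(y),\qquad F(y)=\int_0^t\!\!\int_{B_{r_0}}V(\xi)k'(\tau,\xi,y)\,d\xi\,d\tau .$$
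Integrating Duhamel's formula for $\tilde k$ in the first space variable and using \eqref{E}, we find
\begin{equation}\label{Vint}
\int_0^t\!\!\int V(\xi)\tilde k(\tau,\xi,y)\,d\xi\,d\tau\le\int\tilde k(t,\xi,y)\,d\xi\le CH(t,y).
\end{equation}
Thus $F\le CH(t,\cdot)$, which settles the case $|y|\le2r_0$. If $|y|>2r_0$, the case just settled and symmetry give $k'(\tau,\xi,y)\le Ch(\xi)\,t\psi_t(y)$ for $\xi\in B_{r_0}$. Since $Vh\in L^1(B_{r_0})$, we get $F(y)\le C\psi_t(y)$, as required.

\emph{Lower bound.} For $|x|,|\xi|\le\rho$ we have $\tilde k(t,x,\xi)\ge c\rho^{2\g-N}h(x)h(\xi)$. By Lemma \ref{local} there is $t_0\le r_0^{2s}$ such that $k\ge\tilde k/2$ for $t\le t_0$, $|x|\le\rho$ and a.e.\ $|\xi|\le\rho$. Let $\theta=\min\{1/3,t_0/T_0\}$. We claim that, for $t\le T_0$,
\begin{equation}\label{chain}
\int k(\theta t,x,\xi)G_\Omega(t,\xi,y)\,d\xi\ge cH(t,x)G_\Omega(t,x,y).
\end{equation}
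If $|x|^{2s}\ge\theta t$, then $H(t,x)\le C$, and \eqref{chain} follows from $k\ge G_\Omega$ and Theorem \ref{known}(i). Otherwise we integrate only over $|\xi|^{2s}\le\theta t$. There $k(\theta t,x,\xi)\ge c\rho^{-N}H(t,x)$ and $G_\Omega(t,\xi,y)\approx G_\Omega(t,x,y)$, which proves the claim.

Now write $S(t)=S(\theta t)S((1-2\theta)t)S(\theta t)$. Bound the middle kernel below by $cG_\Omega(t,\cdot,\cdot)$ and apply \eqref{chain} on each side.
\end{proof}

We record two properties of the weight. First, $\phi_\rho(x)\approx\phi_{\rho'}(y)$ if $\rho\approx\rho'$ and $|x-y|\le C\rho$. Second,
\begin{equation}\label{mono}
\rho^\g\phi_\rho(x)\quad\text{and}\quad\rho^s/\phi_\rho(x)\quad\text{are nondecreasing in }\rho .
\end{equation}

\section{Existence and nonexistence results: the optimal class of data}\label{s4}

\subsection{Comparison with the linear problem}

The next result is an integral version of the argument of \cite{BC}; compare \cite{GV}.

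\begin{Proposition}\label{point}
If $(P_{\kappa'})$ has a solution and $0<\kappa<\kappa'$, then at every point of $\Omega_0\times(0,T)$
$$K(v^p)\le\frac{\kappa'^{\,1-p}}{p-1}\,v,\qquad u_\kappa\le\big(\kappa^{1-p}-\kappa'^{\,1-p}\big)^{-\frac1{p-1}}v .$$
\end{Proposition}
\begin{proof}
We may assume $\kappa'=1$. Let $u=u_1$. If $v(x,t)=0$, the data vanish before time $t$, and so do $u$ and $v$. Hence only the points where $0<v<\infty$ matter. There we put $r=u/v\in[1,\infty]$.

For $b>1$ let $g_b=u^p\one_{\{u\le bv,\,u<\infty\}}$. On $\{g_b>0\}$ we have $Kg_b\le u-v\le(b-1)v$. By Lemma \ref{dom}, $Kg_b\le(b-1)v$ everywhere. Therefore $Kg_b\le(\min\{b,r\}-1)v$. Let $\chi\in C^1[1,\infty)$ decrease to $0$. Integrating against $-\chi'(b)\,db$ gives
\begin{equation}\label{layer}
K\big(\chi(r)u^p\big)\le v\int_1^r\chi(b)\,db .
\end{equation}
The choice $\chi(b)=b^{-p}$ yields the first inequality.

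Next let $\Phi(b)=(b^{1-p}+\kappa^{1-p}-1)^{-1/(p-1)}$. Then $\Phi(1)=\kappa$, and $\Phi'(b)=(\Phi(b)/b)^p$ decreases to $0$. With $\chi=\Phi'$ and $w=v\Phi(r)$, inequality \eqref{layer} reads $\kappa v+K(w^p)\le w$. Hence $u_\kappa\le w\le\Phi(\infty)v$.
\end{proof}

\begin{Lemma}\label{weak2}
Let $\Omega$ be bounded, and let $u_0,f$ be functions with $\int u_0h+\iint fh<\infty$. If $\kappa<\kappa_*$, then $u_\kappa$ is a weak solution in the sense of \cite[Definition 2.4]{AMPP}.
\end{Lemma}
\begin{proof}
Since $S(t)h\le h$, the function $g_\e=\e^{-1}(h-\one_{\{t<T-\e\}}S(\e)h)$ is nonnegative. The adjoint of $K$ maps it to
$$K^*g_\e(\tau)=\frac1\e\int_0^{\min\{\e,T-\tau\}}S(t)h\,dt,$$
which is at most $h$ and tends to $h$ as $\e\to0$. Integrate $K(v^p)\le Cv$ against $g_\e$. Fatou's lemma gives $\iint v^ph\le C(\int u_0h+\iint fh)$. As $u_\kappa\le Cv$, we have $u_\kappa^ph\in L^1$, and then $Vu_\kappa\in L^1$ by \eqref{Vint}.

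By Duhamel's formula, $u_\kappa=\kappa S_0(t)u_0+K_0F$ with $F=Vu_\kappa+u_\kappa^p+\kappa f\in L^1(\Omega\times(0,T))$. Thus $u_\kappa\in C([0,T];L^1(\Omega))$, and the weak formulation follows from Fubini's theorem.
\end{proof}

For $z=(x,t)$ and $z'=(y,\tau)$, set
$$\cK(z,z')=\frac{k(t-\tau,x,y)}{\phi(x)\phi(y)}\quad\text{if }\tau<t\text{ and }x,y\in\Omega_0,$$
and $\cK=0$ otherwise. Write $\cK\nu(z)=\int\cK(z,z')\,d\nu(z')$, and let $d\sigma=\phi^{p+1}dx\,dt$ on $\ren\times[0,T)$. Then $v=\phi\,\cK\mu$, and the equation for $w=u/\phi$ is
\begin{equation}\label{gs}
w=\kappa\,\cK\mu+\cK(w^p\sigma).
\end{equation}

\subsection{Nonexistence results}

\begin{Proposition}\label{nec}
Suppose that $(P_1)$ has a solution. Then $p<p_+$ and $[\mu]_T\le C$.
\end{Proposition}
\begin{proof}
By Proposition \ref{point}, every measure $0\le\mu'\le\mu$ satisfies
\begin{equation}\label{BCg}
\cK\big((\cK\mu')^p\sigma\big)\le\frac1{p-1}\,\cK\mu'\quad\text{everywhere.}
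\end{equation}

First take $\mu'\ne0$ finite, with compact support in $\Omega_0\times[0,t_1)$, and let $t_1<t_2<T$. By Proposition \ref{kernel}, $\cK\mu'\approx1$ on $(B_{r_0}\setminus\{0\})\times[t_1,t_2]$. Evaluate \eqref{BCg} at $(x,t_2)$, and keep only the points $(y,\tau)$ with $|x|,|y|\le\rho:=(t_2-\tau)^{1/(2s)}\le r$, where $r$ is small and fixed. There $\cK\ge c\rho^{2\g-N}$ and $\phi(y)\ge c\rho^{-\g}$. Hence $\int_{|x|}^r\rho^{2s-\g(p-1)}\,d\rho/\rho$ stays bounded as $x\to0$. This forces $p<p_+$.

Next let $P=q_P\times[a,a+l)\in\D_T$ with $\mu(P)>0$, and let $\mu'\le\mu|_P$ be finite. Evaluate \eqref{BCg} at $z_0=(x_0,a+4l)$, with $x_0\in q_P\cap\Omega_0$. On $\widehat P=(3q_P\cap\Omega_0)\times[a,a+3l)$ we have $\cK(z_0,\cdot)\approx\rho_P^{-N}\phi_P^{-2}$. Thus
\begin{equation}\label{test}
\int_{\widehat P}(\cK\mu')^p\,d\sigma\le C\mu'(P).
\end{equation}
For a box $Q=q\times J\subset P$ let $Q^+=(3q\cap\Omega_0)\times(J+2|J|)\subset\widehat P$. If $z\in Q^+$ and $z'\in Q$ with $y\in\Omega_0$, then $|J|<t-\tau<3|J|$ and $\cK(z,z')\ge c\rho_Q^{-N}\phi_Q^{-2}$. A given pair $(z,z')$ arises from at most two boxes. So
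$$\cK\mu'\ge c\sum_{Q\subset P}\frac{\mu'(Q)}{\rho_Q^N\phi_Q^2}\one_{Q^+}.$$
If $q$ meets $\Omega$, then $3q\cap\Omega$ contains a ball of radius $c\rho_Q$ on which $\phi\ge c\phi_Q$. Hence $\sigma(Q^+)\ge c\rho_Q^{N+2s}\phi_Q^{p+1}$. Using $(\sum c_i)^p\ge\sum c_i^p$ in \eqref{test}, we obtain
$$\sum_{Q\subset P}D_{\mu'}(Q)^{p-1}\mu'(Q)\le C\mu'(P).$$
The term $Q=P$ bounds $\mu'(P)$ independently of $\mu'$. So $\mu(P)<\infty$, and we may take $\mu'=\mu|_P$.
\end{proof}

\subsection{Existence results}

\begin{Proposition}\label{suf}
Let $p<p_+$ and $[\mu]_T=1$. Then $(P_\kappa)$ has a supersolution for $\kappa\le c$.
\end{Proposition}
\begin{proof}
Put $\beta_Q=\rho_Q^{-m}/\phi_Q$. The assumption $p<p_+$ means $m>\g$, and \eqref{mono} gives
\begin{equation}\label{geo}
\beta_P\le C(\rho_Q/\rho_P)^{m-\g}\beta_Q\qquad\text{for }Q\subset P .
\end{equation}
It also implies $\g(p+1)<N$. By this and the regularity of $\partial\Omega$,
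\begin{equation}\label{sigma}
\sigma(Q)\approx\rho_Q^{N+2s}\phi_Q^{p+1}=\rho_Q^N\phi_Q^2\,\beta_Q^{1-p},\qquad Q\in\D_T .
\end{equation}

The \emph{neighbors} of $Q=q\times J$ are the boxes of the same generation contained in $3q\times(J\cup(J-|J|))$. Let $Q^*$ be their union. Neighbors of boxes in $\D_T$ belong to $\D_T$, and $Q\subset P$ implies $Q^*\subset P^*$. For a measure $\nu$ put
$$a_\nu(Q)=\frac{\nu(Q^*)}{\rho_Q^N\phi_Q^2}.$$
Since $D_\mu\le1$ on $\D_T$, we have $a_\mu(Q)\le C\beta_Q$ there.

Let $Q_j(z)$ be the box of generation $j$ containing $z=(x,t)$. Let $j(z)$ be the least $j$ with $Q_j(z)\in\D_T$. It is a nondecreasing function of $t$, and $4\cdot2^{-j(z)}<T-t<10\cdot2^{-j(z)}$. Set $\beta(z)=\beta_{Q_{j(z)}(z)}$ and
$$W(z)=\beta(z)+\sum_{j\ge j(z)}a_\mu(Q_j(z)).$$
We will show that $W<\infty$ a.e., $\cK\mu\le C_1W$ and $\cK(W^p\sigma)\le CW$. Then $2C_1\kappa W$ is a supersolution of \eqref{gs} for $\kappa\le c$.

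\smallskip
\emph{Step 1. Every measure $\nu\ge0$ on $\ren\times[0,T)$ satisfies}
\begin{equation}\label{step1}
\cK\nu(z)\le C\sum_{j\ge j(z)}a_\nu(Q_j(z))+C\beta(z)\sup_{Q\in\D_T}D_\nu(Q).
\end{equation}
Let $z'=(y,\tau)$ with $\tau<t$, and let $d=(t-\tau)^{1/(2s)}+|x-y|$. If $z'\in Q_{j(z)}(z)^*$, let $j$ be the largest index with $z'\in Q_j(z)^*$. Then $d\approx\rho_j$. Proposition \ref{kernel} and \eqref{mono} give $\cK(z,z')\le C\rho_j^{-N}\phi_{Q_j(z)}^{-2}$. These points account for the sum in \eqref{step1}.

Otherwise $d^{2s}\ge c(T-t)$, and hence $d^{2s}\ge c(T-\tau)$. Let $i=j(z')\le j(z)$ and $R=Q_i(z')$. Then $d\ge c\rho_i$ and $t-\tau\le C\rho_i^{2s}$, so
$$\cK(z,z')\le\frac{C\rho_i^{2s}}{\phi_{\rho_i}(x)\,\phi_R\,(\rho_i+|x-x_R|)^{N+2s}} .$$
For fixed $i$, the boxes $R$ that occur involve at most ten time intervals, and $\nu(R)=D_\nu(R)\rho_i^{N-m}\phi_R$. Together they contribute at most $C\rho_i^{-m}\phi_{\rho_i}(x)^{-1}\sup D_\nu$. By \eqref{mono} and $m>\g$, the sum over $i\le j(z)$ is at most $C\beta(z)\sup D_\nu$. This proves \eqref{step1}. In particular $\cK\mu\le C_1W$.

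\smallskip
\emph{Step 2. Estimate of $\nu:=W^p\sigma$ on a box.} Let $P\in\D_T$, and let $R$ be the maximal box of $\D_T$ containing $P$. On $P$,
$$W=\sum_{Q\subset P}a_\mu(Q)\one_Q+w_P,\qquad w_P:=\beta_R+\sum_{P\subsetneq Q\subset R}a_\mu(Q).$$
By \eqref{geo}, $w_P\le C\beta_P$. By \eqref{sigma}, $a_\mu(Q)\sigma(Q)\approx\mu(Q^*)\beta_Q^{1-p}$. As $Q'$ runs over one generation of sub-boxes of $Q$, the sets $Q'^*$ lie in $Q^*$ and have bounded overlap. So \eqref{geo} gives
$$\sum_{Q'\subset Q}a_\mu(Q')\sigma(Q')\le Ca_\mu(Q)\sigma(Q).$$
We may therefore apply Lemma \ref{wolff}. Using then \eqref{carleson} on each neighbor of $P$, we get
$$\int\Big(\sum_{Q\subset P}a_\mu(Q)\one_Q\Big)^pd\sigma\le C\sum_{Q\subset P}\ \sum_{Q'\text{ neighbor of }Q}D_\mu(Q')^{p-1}\mu(Q')\le C\mu(P^*).$$
Consequently
\begin{equation}\label{step2}
\nu(P)\le C\mu(P^*)+Cw_P^p\,\sigma(P).
\end{equation}
In particular $D_\nu(P)\le C$, and $W<\infty$ a.e.

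\smallskip
\emph{Step 3. Proof that $\cK\nu\le CW$.} Fix $z$, and write $j_0=j(z)$, $Q_j=Q_j(z)$, $\beta_j=\beta_{Q_j}$. By Steps 1 and 2, it suffices to bound $\sum_{j\ge j_0}a_\nu(Q_j)$ by $CW(z)$. Let $Q_j^{**}$ be the union of the sets $P^*$ over the neighbors $P$ of $Q_j$. For $j\ge j_0$ put
$$b_j=\frac{\mu(Q_j^{**})}{\rho_j^N\phi_{Q_j}^2},\qquad e_j=\beta_{j_0}+\sum_{j_0\le i<j}b_i .$$
Then $b_j\le C\beta_j$, and $e_{j+1}\le C\beta_j$ by \eqref{geo}. Since $Q_j^{**}\subset Q_{j-2}^*$, we also have $b_j\le Ca_\mu(Q_{j-2})$ for $j\ge j_0+2$. Hence $e_\infty\le CW(z)$.

Let $P$ be a neighbor of $Q_j$. For $j_0\le i\le j$, its ancestor $P_i$ of generation $i$ is a neighbor of $Q_i$. Thus $w_P=w_{P_{j_0}}+\sum_{j_0\le i<j}a_\mu(P_i)\le Ce_j$. Now \eqref{step2} and \eqref{sigma} give
$$a_\nu(Q_j)\le Cb_j+C\beta_j^{1-p}e_j^p .$$
By the mean value theorem, $e_j^p\le\beta_{j_0}^p+C\sum_{j_0\le i<j}b_i\beta_i^{p-1}$. By \eqref{geo}, $\sum_{j\ge i}\beta_j^{1-p}\le C\beta_i^{1-p}$. Exchanging the order of summation, we conclude that $\sum_{j\ge j_0}a_\nu(Q_j)\le Ce_\infty\le CW(z)$.
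\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $[\kappa\mu]_T=\kappa[\mu]_T$, part (a) follows from Propositions \ref{nec} and \ref{suf}. The estimate in (b) follows from Proposition \ref{point} as $\kappa'\uparrow\kappa_*$.

To reach $\kappa=\kappa_*>0$, let $\kappa_n\uparrow\kappa_*$. For a.e.\ $\tau$, Proposition \ref{nec} applies to the data $(u_{\kappa_n}(\cdot,\tau),0)$ on $(0,T-\tau)$. It bounds $\int_{q\cap\Omega}u_{\kappa_n}(\cdot,\tau)\phi$ uniformly in $n$, for every small dyadic cube $q$. So $\lim u_{\kappa_n}$ is finite a.e., and it solves $(P_{\kappa_*})$ by monotone convergence.

If $u_\kappa(x_0,t_0)<\infty$ at one point, then $u_\kappa<\infty$ a.e.\ for $t<t_0$, because $k>0$. Let $T_\kappa$ be the supremum of such $t_0$, or $0$ if there is none. For $\kappa>\kappa_*$ we must have $T_\kappa<T$, which is (c).

If $\Omega=\ren$, no constant above depends on $T_0$, and we may let $T\to\infty$.
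\end{proof}

\begin{remark}\label{examples}
Let $p<p_+$. To check \eqref{carleson}, note that the sum in it equals $\int_P\sum_{z\in Q\subset P}D_\mu(Q)^{p-1}d\mu(z)$. For existence it is enough to work in $\ren$, which we do here.

\textsc{(I)} Let $f=0$ and $u_0=|x|^{-a}$, with $0\le a<N-\g$. Then $D_\mu(Q)\approx\rho_Q^m(|x|+\rho_Q)^{-a}$ for $(x,0)\in Q$. If $a<m$, we get $[\mu]_T\le CT^{(m-a)/(2s)}$. In particular, bounded data admit local solutions. If $a=m$, the inner sum is at most $C\log(2+\rho_P/|x|)$. The $\mu$-average of this function over $P$ is bounded, so $[\mu]_\infty<\infty$. If $a>m$, then $D_\mu$ is unbounded near the pole. Hence, for $a\ge0$ and $T<\infty$, a small multiple of $|x|^{-a}$ is admissible if and only if $a<N-\g$ and $a\le m$. In the same way, a small multiple of the source $f=|x|^{-a}$ is admissible if and only if $a<N-\g$ and $a\le m+2s$.

\textsc{(II)} Let $p<p_F$, that is, $m>N-\g$. If $f=0$, $u_0\le C(1+|x|^{\g-N})$ and $\int_{B_1}u_0h<\infty$, then $D_\mu(Q)\le C\rho_Q^{m-N+\g}$ for small boxes. So $[\mu]_T\to0$, and every multiple of $u_0$ admits a local solution.
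\end{remark}

\section{The optimal singularity at the pole}\label{s5}

We now prove Theorem \ref{pole}. Bounded data admit local solutions, and supersolutions can be combined convexly. So for (a) it suffices to find, for each $A<A_*$, a local supersolution in $\ren$ whose datum equals $A\Theta(|x|)$ near $0$. In (b), the statement on blow up follows from nonexistence and Theorem \ref{main}(b),(c).

\subsection{The threshold for $p_F<p<p_+$}

Here $\g<m<N-\g$. Define $A_*$ as the value of $\kappa_*$ for the datum $|x|^{-m}$ in $\ren\times(0,1)$. It lies in $(0,\infty)$ by Remark \ref{examples}. The minimal solutions for multiples of this datum are \emph{self-similar}, that is, $u(x,t)=\rho^{-m}u(x/\rho,1)$. Hence they are global. This proves (a).

Suppose that $u_0\ge A|x|^{-m}$ in a ball $B_r\subset\Omega$ and that a local supersolution exists. By scaling, the datum $A|x|^{-m}$ admits a solution in $B_R\times(0,1)$ for all large $R$. Let $A'<A$. By Proposition \ref{point}, the minimal solutions in $B_R$ with datum $A'|x|^{-m}$ are bounded by
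$$\big(A'^{\,1-p}-A^{1-p}\big)^{-\frac1{p-1}}\int\tilde k(t,x,y)|y|^{-m}dy<\infty .$$
As $R\to\infty$ the kernels increase to $\tilde k$, so these solutions increase to a solution in $\ren\times(0,1)$. Thus $A'\le A_*$, and (b) follows.

\subsection{The singular stationary solution}

We prove (d). Let $\Omega=\ren$, $\g<m<N-2s-\g$ and $U=A_\infty|x|^{-m}$. By \eqref{power}, $U=S_0(t)U+K_0(VU+U^p)$. We iterate this identity in the term $VU$. The remainders $(K_0V)^nU$ tend to $0$, since their sum $K(VU)$ is finite by \eqref{E}. Therefore
\begin{equation}\label{U}
U=S(t)U+K(U^p),
\end{equation}
and $A_*\ge A_\infty$. Let $\underline u\le U$ be the minimal solution with datum $U$. Part (d) follows from the next two lemmas.

\begin{Lemma}
We have $A_*=A_\infty$ if and only if $\underline u=U$.
\end{Lemma}
\begin{proof}
Assume $\underline u=U$. Let $b=A_*/A_\infty\ge1$, and let $u$ be the minimal solution with datum $bU$. Then $u/b$ is a supersolution with datum $U$, so $u\ge bU$. By \eqref{U}, $u\ge b^p(U-S(t)U)$. Near $0$ we have $S(1)U\le Ch=o(U)$. Hence $\liminf_{x\to0}|x|^mu(x,1)\ge b^pA_\infty$. The datum $u(\cdot,1)$ admits a solution, so part (b) gives $b^pA_\infty\le A_*=bA_\infty$. Thus $b=1$.

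Assume now $\underline u\ne U$. As in \cite{M}, we average the two solutions. The function $w=(U+\underline u)/2$ satisfies
$$w=S(t)U+K(w^p)+Kg,\qquad g=\tfrac12(U^p+\underline u^p)-w^p\ge0 .$$
Here $g$ is self-similar and not a.e.\ zero. Let $O=\{|x|>R\rho\}$, $0<\e\le1$ and $w_\e=w+2\e U\one_O$. Then $w_\e^p\le w^p+\e C_pU^p\one_O$. So $w_\e$ is a supersolution with datum $(1+\e)U$ provided that
\begin{equation}\label{gain}
\e\big(S(t)U+C_pK(U^p\one_O)\big)\le Kg+2\e U\one_O .
\end{equation}
On $O$ we have $S(t)U\le U$ by \eqref{U}, and $K(U^p)\le CR^{-2s}U$ by \eqref{E}. Fix $R\ge1$ so large that \eqref{gain} holds on $O$.

By self-similarity, it remains to consider $t=1$ and $|x|\le R$. There $Kg\ge ch$ by Theorem \ref{known}(ii). The function $U^p\one_O$ is bounded for times in $(\frac12,1)$, and earlier times contribute at most $S(\frac12)U$ to $K(U^p\one_O)$. So by \eqref{E} the left side of \eqref{gain} is at most $C\e h$. Thus \eqref{gain} holds for small $\e$, and $A_*>A_\infty$.
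\end{proof}

\begin{Lemma}
We have $\underline u=U$ if and only if \eqref{JL} holds.
\end{Lemma}
\begin{proof}
We write $S'$, $K'$, $\g'$ for the objects attached to another coupling constant $\lambda'$. The first condition in \eqref{JL} means $m<\frac{N-2s}2$. The second one fails if $m=\frac{N-2s}2$. So the following cases cover all possibilities.

\emph{Case 1: \eqref{JL} holds.} Let $\lambda'=\lambda+pA_\infty^{p-1}\le\Lambda_{N,s}$ and $V_1=pU^{p-1}=(\lambda'-\lambda)|x|^{-2s}$. The difference $w=U-\underline u$ satisfies $0\le w\le K(V_1w)$. Hence $w\le(KV_1)^nU$ for all $n$. Now $\sum_{n\ge1}(KV_1)^nU=K'(V_1U)$ is finite by \eqref{E}, since $m+2s<\frac{N+2s}2\le N-\g'$. Thus $w=0$.

\emph{Case 2: $m>\frac{N-2s}2$.} Let $\lambda'=\Psi(m)$, so that $\g'=N-2s-m<m$. The approximations \eqref{picard} lie below $U$, so they satisfy $u^{(n+1)}\le S(t)U+K(U^{p-1}u^{(n)})$. Hence $\underline u\le S'(t)U$. By \eqref{E}, $\underline u(x,1)\le C|x|^{-\g'}$ near $0$. Thus $\underline u\ne U$.

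\emph{Case 3: $\lambda':=\lambda+pA_\infty^{p-1}>\Lambda_{N,s}$.} Suppose $\underline u=U$. Then the minimal solutions $u_n$ with data $(1-\frac1n)U$ increase to $U$. Let $\chi(x)=(1+|x|)^{-N-2s}$ and $w_n=c_n(U-u_n)>0$, where $c_n$ is chosen so that $\int w_n(\cdot,1)\chi=1$. By self-similarity, $\int w_n(\cdot,t)\chi\le\rho^{N-m}$ for $t\ge1$. So $w=\liminf w_n$ is finite a.e.\ for $t\ge1$.

Since $G(1,x,y)\ge c\chi(x)\chi(y)$, we have $w_n(2)\ge S(1)w_n(1)\ge c\chi$. Also $U^p-u_n^p\ge pu_n^{p-1}(U-u_n)$. Fatou's lemma now gives
$$w(t)\ge cS(t-2)\chi+\int_2^tS(t-\tau)\big[pU^{p-1}w(\tau)\big]d\tau,\qquad t>2 .$$
By iteration, $w(t)\ge cS'(t-2)\chi$. This is infinite by Theorem \ref{known}(ii), a contradiction.
\end{proof}

\subsection{The Fujita exponent}

Let $p=p_F$, so that $m=N-\g$. Put $\alpha=\frac1{p-1}$, $\omega=|\mathbb S^{N-1}|$ and $L(r)=\log\frac1r$. Then $\Theta=r^{-m}L^{-\alpha-1}$ for $r<1$, and
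$$p\alpha=\alpha+1,\qquad\int_0^rL(\rho)^{-\alpha-1}\frac{d\rho}\rho=\frac{L(r)^{-\alpha}}\alpha,\qquad\int\big(\rho^{-m}\eta(x/\rho)\big)^ph(x)\,dx=\frac It .$$
The integral $I$ is finite by Theorem \ref{known}(ii), because $\g(p+1)<N$. Define $A_*$ by the formula in (c). Equivalently,
\begin{equation}\label{scalar}
\omega A_*=\max_{b\ge0}\,(\alpha b-2sIb^p).
\end{equation}
We have to prove (a) and (b) with this constant. Write $Z_r=B_r\times[0,r^{2s})$.

\begin{proof}[Proof of (b)]
Let $u$ be a solution with $u_0\ge A\Theta(|x|)$ near $0$, and set
$$M(r)=\int_{B_r}u_0h+\iint_{Z_r}u^ph .$$
Fix $R>1$ and $\e\in(0,1)$. By Theorem \ref{known}(iii), scaling and Lemma \ref{local}, there is $\theta\in(0,1)$ such that
$$k(t-\tau,x,y)\ge(1-\e)\rho^{-m}\eta(x/\rho)h(y)$$
for small $t$, $|x|\le R\rho$, $0\le\tau<(\theta\rho)^{2s}$ and a.e.\ $y\in B_{\theta\rho}$. Hence $u(x,t)\ge(1-\e)\rho^{-m}\eta(x/\rho)M(\theta\rho)$ for such $(x,t)$. In particular $M(r)<\infty$ for small $r$. Inserting this bound in the definition of $M$ gives
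$$M(r)\ge\frac{\omega A}\alpha L(r)^{-\alpha}+2sI'\int_0^{\theta r/R}M(\rho)^p\,\frac{d\rho}\rho,\qquad I'=(1-\e)^p\int_{B_R}\eta^ph .$$

Let $Y=L^\alpha M$ and $b=\liminf_{r\to0}Y(r)$. Keeping only $\rho>r^2$ in the integral, we get $Y(r)\ge cY(r^2)^p$. If $b$ were infinite, this would give $Y(r^2)\le Y(r)$ for all small $r$, which is incompatible with $Y\to\infty$. So $b<\infty$, and passing to the lower limit gives $\alpha b\ge\omega A+2sI'b^p$. Thus $\omega A\le\max_{b\ge0}(\alpha b-2sI'b^p)$. Letting $I'\to I$, we obtain $A\le A_*$.
\end{proof}

\begin{proof}[Proof of (a)]
Let $\Omega=\ren$ and $A<A_*$, and let $b$ attain the maximum in \eqref{scalar}. For $\theta^{2s}\le\frac12$ define
$$\bar\eta(x)=\sup_{(y,\tau)\in Z_\theta,\ y\ne0}\frac{\tilde k(1-\tau,x,y)}{h(y)}\le\frac{CH(1,x)}{(1+|x|)^{N+2s}},\qquad\bar I=\int\bar\eta^ph .$$
By Theorem \ref{known}(iii) and dominated convergence, $\bar I\to I$ as $\theta\to0$. Fix $\theta$ and $\e>0$ such that
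\begin{equation}\label{room}
\omega A+2s(1+\e)\bar Ib^p+\e\le\alpha b .
\end{equation}

Let $1\le B\le L_0$ be constants to be chosen. From now on $L(r)=\max\{\log\frac1r,L_0\}$ and $\Theta=r^{-m}L^{-\alpha-1}$ for all $r>0$. This does not change $\Theta$ near $0$. For $r'\le r$ we have $L(r)\le L(r')\le L(r)(1+\log\frac r{r'})$. The constants $C$ below do not depend on $B$ or $L_0$. We claim that
$$w=w_1+BE,\qquad w_1=bL(\rho)^{-\alpha}\rho^{-m}\bar\eta(x/\rho),\qquad E=\Theta(|x|+\rho)H(t,x),$$
is a supersolution with datum $A\Theta(|x|)$ for $\rho<e^{-L_0}$. With $d=|x|+\rho$, the inequality $B\le L_0$ gives $w\le Cd^{-m}L(d)^{-\alpha}H$. Hence
\begin{equation}\label{wp}
w^p\le Cd^{-2s}\Theta(d)H^p .
\end{equation}
Fix $(x,t)$. We split $AS(t)\Theta+K(w^p)$ according to whether the point of integration $(y,\tau)$ lies in $Z_{\theta\rho}$ or not. The initial datum corresponds to $\tau=0$.

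\emph{Outside $Z_{\theta\rho}$.} Here $|y|+\tau^{1/(2s)}\approx|y|+\rho$. So the datum is at most $C\Theta(|y|+\rho)$, and $w^p\le Ct^{-1}\Theta(|y|+\rho)H(t,y)^p$ by \eqref{wp}.

Where $|y|+\rho\ge d/4$, we have $\Theta(|y|+\rho)\le C\Theta(d)$. Moreover, \eqref{E} with $a=0$ and $a=\g p$, together with $\g(p-1)<2s$, gives
$$S(t)1+\frac1t\int_0^tS(\tau)\big[H(t,\cdot)^p\big]d\tau\le CH(t,\cdot).$$
Where $|y|+\rho<d/4$, we have $|x|>3\rho$ and $\tilde k(t-\tau,x,y)\le C|x|^{-N}H(t,y)$. Since $m<N$ and $\g(p+1)<N$, in this case
$$\int_{|y|<|x|}\Theta(|y|+\rho)H(t,y)^{p+1}dy\le C|x|^N\Theta(d).$$
So the outer part is at most $CE(x,t)$. We take $B$ to be this last constant.

\emph{Inside $Z_{\theta\rho}$.} By the definition of $\bar\eta$, this part is at most
$$\rho^{-m}\bar\eta(x/\rho)\Big(\frac{\omega A}\alpha L(\rho)^{-\alpha}+\int_0^t\!\!\int w^ph\Big).$$
We use $w^p\le(1+\e)w_1^p+CB^pE^p$. Integration in polar coordinates gives
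$$\int E(\cdot,\tau)^ph\le C\tau^{-1}L(\tau^{1/(2s)})^{-\alpha-1-p}.$$
So the bracket is at most
$$\frac{L(\rho)^{-\alpha}}\alpha\big(\omega A+2s(1+\e)\bar Ib^p+CB^pL_0^{-p}\big).$$
By \eqref{room}, this is at most $bL(\rho)^{-\alpha}$ if $L_0$ is large. Then the inner part is at most $w_1(x,t)$, and the claim is proved.
\end{proof}

This completes the proof of Theorem \ref{pole}.

\appendix
\section{Two auxiliary inequalities}

The first inequality is the classical domination principle for potential kernels, see \cite{Me}.

\begin{Lemma}\label{dom}
Let $w\ge0$ satisfy $S(t-\tau)w(\tau)\le w(t)$ for $0<\tau<t<T$, and let $0\le g<\infty$. If $w>0$ and $Kg\le w$ on $\{g>0\}$, then $Kg\le w$ everywhere.
\end{Lemma}
\begin{proof}
For $a>0$ let $\mathcal Ng(t)=a\int_0^te^{-a\tau}S(\tau)g(t-\tau)\,d\tau$. Then $\mathcal Nw\le w$, and $\sum_{n\ge1}\mathcal N^n=aK$ by the semigroup property. Fix $\e>0$ and put $g_a=g\one_{\{g\le\e aw\}}$. Define $F_0=0$ and $F_{n+1}=g_a/a+\mathcal NF_n$. Then $F_n\uparrow g_a/a+Kg_a$.

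By induction, $F_n\le(1+\e)w$. Indeed, on $\{g_a>0\}$ the limit itself obeys this bound, and elsewhere $F_{n+1}=\mathcal NF_n\le(1+\e)w$. So $Kg_a\le(1+\e)w$. Let $a\to\infty$ and then $\e\to0$.
\end{proof}

The second one is a dyadic form of Wolff's inequality, see \cite{HW,COV}.

\begin{Lemma}\label{wolff}
Let $P$ be a box, and suppose that $0<\sigma(Q)<\infty$ for all boxes $Q\subset P$. Let the numbers $a_Q\ge0$ satisfy $\sum_{Q'\subset Q}a_{Q'}\sigma(Q')\le C_0a_Q\sigma(Q)$ for all $Q\subset P$. Then
$$\int\Big(\sum_{Q\subset P}a_Q\one_Q\Big)^pd\sigma\le(pC_0)^p\sum_{Q\subset P}a_Q^p\,\sigma(Q).$$
\end{Lemma}
\begin{proof}
Let $0\le g\in L^{p'}(\sigma)$, where $p'=p/(p-1)$, and let $g_Q$ be its $\sigma$-average on $Q$. Put $g^*=\sup_Qg_Q\one_Q$ and $a^*=\sup_Qa_Q\one_Q$. For each $r>0$, apply the hypothesis to the maximal boxes with $g_Q>r$. This gives
$$\sum_Qa_Q\int_Qg\,d\sigma=\int_0^\infty\sum_{g_Q>r}a_Q\sigma(Q)\,dr\le C_0\int_0^\infty\!\!\int_{\{g^*>r\}}a^*d\sigma\,dr=C_0\int a^*g^*d\sigma .$$
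Doob's inequality gives $\|g^*\|_{p'}\le p\|g\|_{p'}$, and $\|a^*\|_p^p\le\sum a_Q^p\sigma(Q)$. The result follows by duality.
\end{proof}

\end{document}
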